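\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\FB}{\mathbf{F}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
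\title[Orders of commutators and words with constants]{Orders of commutators, words with constants and the generalized Fitting height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be an element of a finite group $G$. We prove that if $[x,g]^n=1$ for all $g\in G$, then the generalized Fitting height of the normal closure of $x$ is bounded in terms of $n$. The same holds with any nontrivial law in place of the $n$th power, and there is a $p$-local version for $p$-elements. The proofs rest on a theorem about words with constants. It also shows that if a nonsingular word of length $k$ takes some value in $G$ with probability $\eps>0$, then $G$ has generalized Fitting height at most $C(k)\log_2(2/\eps)$. As an application, a profinite group either is randomly free or has a finite series whose factors are pronilpotent or Cartesian products of finite simple groups.
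\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $x\in G$. Several theorems describe the normal closure $\la x^G\ra$ in terms of the orders of the commutators $[x,g]=x^{-1}x^g$, where $g\in G$. The best known of them single out one prime $p$. By Glauberman's $\ZB^*$-theorem \cite{Gl} and its analogue for odd primes (see \cite{GR}), a $p$-element whose commutators are all $p'$-elements is central modulo $\OB_{p'}(G)$. Guralnick and Robinson \cite{GR} and Guralnick and Malle \cite{GM} sharpened the Baer--Suzuki theorem by showing that a $p$-element whose commutators are all $p$-elements lies in $\OB_p(G)$. Recently Tong-Viet \cite{TV} removed the assumption on $x$: if all $[x,g]$ are $p$-elements, then $[x,G]$ is a $p$-group.

For a general set of primes there is no conclusion of this form. A transposition $x\in\mathrm{S}_m$ satisfies $[x,g]^6=1$ for all $g$, and its normal closure is $\mathrm{S}_m$. Also, if $B$ is any finite group of exponent $n$ and $x$ generates the top group of $G=B\wr\mathrm{C}_2$, then $[x,g]^n=1$ for all $g$, while $[x,G]$ maps onto $B$. So one cannot expect to say more about $[x,G]$ than about an arbitrary finite group of exponent $n$.

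The basic fact about the normal structure of such a group goes back to Hall and Higman \cite{HH}: its generalized Fitting height is bounded in terms of $n$. Recall that a finite group is \emph{quasinilpotent} if it equals its generalized Fitting subgroup. The \emph{generalized Fitting height} $h^*(G)$ is the least length of a normal series of $G$ with quasinilpotent factors; for solvable groups it is the Fitting height. Our first result is that the commutators with a single element are enough for such a bound, and that any law will do.

\begin{thm}\label{th:law}
Let $w(z_1,\dots,z_d)$ be a nontrivial reduced group word of length $k$. Let $G$ be a finite group, let $x\in G$, and suppose that
\[
w([x,g_1],\dots,[x,g_d])=1\quad\text{for all } g_1,\dots,g_d\in G.
\]
Then $h^*(\la x^G\ra)$ is bounded in terms of $k$ alone. In particular, if $[x,g]^n=1$ for all $g\in G$, then $h^*(\la x^G\ra)$ is bounded in terms of $n$.
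\end{thm}

The closest earlier results assume that the whole group satisfies the law. Under that assumption, Fumagalli, Leinen and Puglisi \cite{FLP} bounded the nonsolvable length, confirming a conjecture of Larsen, and the Fitting height of a solvable group is bounded in \cite{FH}. Applied to $B\wr\mathrm{C}_2$, Theorem \ref{th:law} gives back both results, although with much weaker bounds. Those results cannot be applied to $\la x^G\ra$ in Theorem \ref{th:law}, since the symmetric groups have no common law.

For $p$-elements, the $p$-parts of the orders of the commutators already control the $p$-structure of the normal closure.

\begin{thm}\label{th:p}
Let $G$ be a finite group, let $p$ be a prime and let $e\geq0$. Let $x\in G$ be a $p$-element or, more generally, an element normalizing a Sylow $p$-subgroup of $G$. Suppose that no commutator $[x,g]$ has order divisible by $p^{e+1}$. Then $\la x^G\ra$ has a normal series, of length bounded in terms of $p^e$, in which every factor is a $p$-group, a $p'$-group or a direct product of nonabelian simple groups.
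\end{thm}

For a $p$-element and $e=0$, the hypothesis is that of the $\ZB_p^*$-theorem. Thus Theorem \ref{th:p} connects that theorem with the Hall--Higman bound for the $p$-length.

Both theorems are deduced from Theorem \ref{th:main}, which concerns words with constants. Let $F$ be the free group on $z_1,\dots,z_d$. A \emph{word with constants} in $G$, of \emph{length} $k$, is an expression
\begin{equation}\label{eq:word}
w=c_0y_1c_1\cdots y_kc_k,\qquad c_j\in G,\quad y_j\in\{z_1^{\pm1},\dots,z_d^{\pm1}\}.
\end{equation}
It defines an element of $G*F$ and a map $w:G^d\to G$. As in \cite{BST,ST}, we call $w$ \emph{nonsingular} if $y_1\cdots y_k\neq1$ in $F$. Every nontrivial ordinary word is nonsingular. Theorem \ref{th:main} also has the following consequence, in which the identity need only hold with positive probability.

\begin{thm}\label{th:fibres}
For every $k\geq1$ there is a constant $C(k)$ with the following property. Let $G$ be a finite group, let $w$ be a nonsingular word of length $k$ with constants in $G$, and let $\eps>0$. If some fibre of $w:G^d\to G$ has size at least $\eps|G|^d$, then
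\[
h^*(G)\leq C(k)\log_2(2/\eps).
\]
\end{thm}

For ordinary words with a large fibre, Larsen and Shalev \cite{LS} bounded the orders of the nonabelian composition factors, and Bors and Shalev \cite{BS} bounded the nonsolvable length for certain families of words. Theorem \ref{th:fibres} applies to every word, allows constants, and controls the solvable part of the group as well. Identities with constants are studied for symmetric and almost simple groups in \cite{BST,ST}.

\begin{rem}
\begin{enumerate}[(i)]
\item If any three conjugates of $x$ generate a subgroup satisfying a fixed nontrivial law, then $h^*(\la x^G\ra)$ is bounded in terms of the law. This follows from Theorem \ref{th:law}, because every nontrivial law implies one in two variables. Two conjugates do not suffice, as the involution in $B\wr\mathrm{C}_2$ shows.
\item By Theorem \ref{th:law}, a finite group generated by a class of $n$-transpositions (involutions whose pairwise products have order at most $n$) has generalized Fitting height bounded in terms of $n$.
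\item When $n$ is a prime power, the theorem of \cite{TV} is sharper than Theorem \ref{th:law}. In general the bound cannot depend only on the primes dividing $n$, since $B$ may be any $\{2,3\}$-group.
\item Let $\varphi$ be an automorphism of $G$ of order $n$ with $m$ fixed points. Its conjugates form a proportion $1/mn$ of $G\la\varphi\ra$, so Theorem \ref{th:fibres} with $w=z^n$ gives $h^*(G)\leq C(n)\log_2(2mn)$. This recovers the bound on the Fitting height in Khukhro's solution \cite{Kh} of a problem of Hartley.
\end{enumerate}
\end{rem}

We close with an application to profinite groups. Such a group is \emph{randomly free} if, for every $d$, almost every $d$-tuple of its elements freely generates a free subgroup.

\begin{cor}\label{cor:profinite}
Let $G$ be a profinite group. Then $G$ is randomly free, or $G$ has a finite series of closed normal subgroups in which every factor is pronilpotent or a Cartesian product of nonabelian finite simple groups.
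\end{cor}

In particular, such a series exists in every profinite group without nonabelian free subgroups. For profinite torsion groups this is a theorem of Wilson \cite{Wi}.

Section \ref{sec2} contains the lemmas on permutation groups and linear groups that we need. In Section \ref{sec3} we prove Theorem \ref{th:main} and deduce Theorem \ref{th:fibres} and Corollary \ref{cor:profinite}. Theorems \ref{th:law} and \ref{th:p} follow in Section \ref{sec4}.

\medskip

Groups act on the right. We write $\FB(G)$, $\EB(G)$ and $\FB^*(G)$ for the Fitting subgroup, the layer and the generalized Fitting subgroup. If $J\unlhd M\unlhd G$, then $\{g\in G:[M,g]\leq J\}$ is a subgroup of $G$, and we use this without comment.

\section{Preliminaries}\label{sec2}

A \emph{Fitting formation} is a class of finite groups closed under normal subgroups, quotients, subdirect products and products of normal subgroups. The quasinilpotent groups form a Fitting formation, and it is closed under central extensions \cite[X.13]{HB}.

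Fix a set of primes $\pi$. Let $\ell(G)$ be the least $n$ such that $G$ has a normal series in which all factors are $\pi'$-groups, apart from $n$ factors that are quasinilpotent. Then $\ell(G)\leq h^*(G)$, with equality when $\pi$ is the set of all primes. None of our bounds will depend on $\pi$.

A product of Fitting formations is a Fitting formation (see \cite[IV.1 and IX.1]{DH}), so the groups with $\ell\leq n$ form one. Hence every finite group $N$ has a smallest normal subgroup $N_{[n]}$ with $\ell(N/N_{[n]})\leq n$. These subgroups are characteristic, are preserved by epimorphisms, and satisfy
\[
(N_{[i]})_{[j]}=N_{[i+j]},\qquad A_{[i]}\leq N_{[i]}\ \text{ for }A\unlhd N.
\]
They decrease strictly until they reach $1$, and $N_{[i]}$ has no nontrivial $\pi'$-quotient. There is also a largest normal subgroup with $\ell\leq n$, and it contains every subnormal subgroup with $\ell\leq n$. Thus, if $H$ is the smallest subnormal subgroup of $G$ containing $x$, then
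\begin{equation}\label{eq:closure}
H=\la x^H\ra,\qquad \ell(\la x^G\ra)=\ell(H),\qquad h^*(\la x^G\ra)=h^*(H).
\end{equation}

We use the following known results.
\begin{enumerate}[(A)]
\item The outer automorphism group of a nonabelian finite simple group has derived length at most $3$ (see \cite[Theorem 2.5.12 and Chapter 5]{GLS}). This is our only direct use of the classification.
\item A finite linear group of degree $n$ has $h^*$ bounded in terms of $n$. Indeed, by \cite[Theorem 0.2]{LP} it has a normal subgroup of bounded index with $h^*\leq3$.
\item (Jordan; see \cite[Section 3.3]{DM}.) If a primitive permutation group of degree $t$ has a nontrivial element moving at most $r$ points, then it contains $\mathrm{A}_t$, or $t$ is bounded in terms of $r$.
\item (Guralnick and Tracey \cite[Theorem 1.4]{GT}.) If $\varphi$ is an automorphism of a finite group $D$ with $[D,\varphi]=D$, then $D$ is generated by the elements $[[g,\varphi],\varphi]$ with $g\in D$.
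\end{enumerate}

\begin{lem}\label{lem:chief}
Let $N$ be a finite group, let $M=N_{[i]}$ with $i\geq4$, and let $M/R$ be a chief factor of $N$. If $M/R$ is abelian, then $N_{[i-4]}$ does not centralize it. If $M/R$ is nonabelian, then $N_{[i-4]}$ does not normalize all its simple factors.
\end{lem}

\begin{proof}
We may assume that $R=1$. Put $L=N_{[i-1]}$, so that $L_{[1]}=M\neq1$.

Suppose that $M$ is abelian and central in $L$. Then $M$ is a $p$-group with $p\in\pi$. As $L$ has no nontrivial $\pi'$-quotient, there is $A\unlhd L$ containing $M$ such that $A/M$ is a $\pi'$-group and $L/A$ is quasinilpotent. By the Schur--Zassenhaus theorem, $A=M\times\OB_{\pi'}(A)$. So $L/\OB_{\pi'}(A)$ is a central extension of $L/A$, and $L_{[1]}=1$, a contradiction.

Suppose that $M$ is nonabelian and that $N_{[i-4]}$ normalizes its simple factors. By (A), $L$ induces inner automorphisms on $M$. Then $L=M\times\CB_L(M)$ and $L_{[1]}\leq\CB_L(M)$, again a contradiction.
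\end{proof}

\begin{lem}\label{lem:four}
Let $C$ be a normal subgroup of a finite group $S$. If $C$ normalizes every component of $S$ and $C'$ centralizes $\FB(S)$, then $h^*(C)\leq4$.
\end{lem}

\begin{proof}
By (A), $C'''$ induces inner automorphisms on every component. Hence $C'''\leq\EB(S)\CB_S(\FB^*(S))\leq\FB^*(S)$.
\end{proof}

We recall some standard consequences of Clifford's theorem. Let $S\leq\GL(V)$ be finite, irreducible and primitive, over an algebraically closed field. Every normal subgroup acts homogeneously, so no component of $S$ fixes a nonzero vector, and every abelian normal subgroup consists of scalars. It follows that for each Sylow subgroup $Q$ of $\FB(S)$, the centre $\ZB(Q)$ consists of scalars, $\overline Q=Q/\ZB(Q)$ is elementary abelian, and commutation induces a nondegenerate alternating form on $\overline Q$.

\begin{lem}\label{lem:rank}
There is a function $\beta$ such that $h^*(\la g^S\ra)\leq\beta(r)$ whenever $S\leq\GL(V)$ is a finite linear group and $g\in S$ satisfies $\dim[V,g]\leq r$.
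\end{lem}

\begin{proof}
We may assume that the field is algebraically closed and, by \eqref{eq:closure}, that $S=\la g^S\ra$. The subgroup acting trivially on all composition factors of $V$ is nilpotent, so we may also assume that $V$ is irreducible.

Suppose that $V=V_1\oplus\dots\oplus V_t$ with $t>1$, where $S$ permutes the summands primitively. Then $g$ moves some summand. A cycle of $g$ of length $l$ contributes at least $(l-1)\dim V_1$ to $\dim[V,g]$. So $\dim V_1\leq r$, and $g$ moves at most $2r$ summands. Now (C) bounds $h^*$ of the group induced on the summands, and (B) bounds $h^*$ of the kernel.

So let $S$ be primitive, and put $n=\dim V$. Note that $\dim[V,[f,g]]\leq2r$ for all $f\in S$. A nontrivial element of a Sylow subgroup $Q$ of $\FB(S)$ is a scalar or is conjugate to a different scalar multiple of itself. Its fixed space therefore has dimension at most $n/2$. Hence $n\leq4r$ if $g$ does not centralize $\FB(S)$.

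Suppose next that $L^g\neq L$ for a component $L$, and take $f\in L\setminus\ZB(L)$. As an $LL^g$-module, $V$ is a sum of copies of $U\otimes U'$, where $U$ and $U'$ are faithful irreducible modules for $L$ and $L^g$ of the same dimension $u$. Put $f^g$ in triangular form on $U'$. Then $U\otimes U'$ has a filtration with $u$ factors, and $[f,g]=f^{-1}f^g$ acts on each as a scalar multiple of $f^{-1}$, so nontrivially. Thus $2r\geq n/u\geq\sqrt n$.

In both cases (B) applies. Otherwise $S=\la g^S\ra$ centralizes $\FB(S)$ and normalizes every component, and Lemma \ref{lem:four} applies.
\end{proof}

We write $\fpr(g)$ for the proportion of points fixed by a permutation $g$.

\begin{lem}\label{lem:fpr}
Let $S$ be a primitive permutation group on a finite set $\Delta$, let $m$ be a positive integer, and let $g\in S$ satisfy $\fpr(g)\geq1/m$. Then $h^*(\la g^S\ra)$ is bounded in terms of $m$.
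\end{lem}

\begin{proof}
If $S$ has an abelian minimal normal subgroup $A$, then $A$ is regular and self-centralizing, and $|A:\CB_A(g)|\leq m$. In this case apply Lemma \ref{lem:rank} to $S/A$.

So assume that $\FB(S)=1$. We show that $g$ moves fewer than $24m^4$ simple factors of each minimal normal subgroup $A$. The result then follows from Lemma \ref{lem:rank}, applied to the permutation modules on these factors, and Lemma \ref{lem:four}.

Suppose not. Taking alternate factors along the cycles of $g$, we find a product $U$ of $8m^4$ simple factors of $A$ with $U\cap U^g=1$. Write $U=U_1\times\dots\times U_{2m}$, where each $U_i$ has $4m^3$ factors. As $A$ is transitive, no simple factor of $A$ fixes a point. So $U_i$ is faithful on each of its orbits. If $l$ is the length of such an orbit, then $l!$ is divisible by the $4m^3$th power of a prime, whence $l>4m^3$.

Let $\nu$ be the number of irreducible constituents of the $U$-module $\mathbb{C}\Delta$, counted with multiplicity. At most $|\Delta|/4m^3$ of them are trivial on a given $U_i$. Those that are nontrivial on every $U_i$ have degree at least $2^{2m}\geq4m^2$. Hence
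\[
\frac{\nu}{|\Delta|}\leq\frac{2m}{4m^3}+\frac1{4m^2}<\frac1{m^2}.
\]

For $\omega\in\Delta$, let $f(\omega)$ be the proportion of $u\in U$ such that $g^u$ fixes $\omega$. The mean of $f$ is $\fpr(g)$. A point fixed by $g^u$ and $g^v$ is fixed by $(g^v)^{-1}g^u$, which is conjugate to $[g,uv^{-1}]$. By the Cauchy--Schwarz inequality,
\[
\frac1{m^2}\leq\frac1{|\Delta|}\sum_{\omega\in\Delta}f(\omega)^2\leq\frac1{|U|}\sum_{u\in U}\fpr([g,u]).
\]
Now $[g,u]=(u^{-1})^gu$. By the orthogonality relations, every irreducible character of $U\times U^g$ has mean $0$ or $1$ on these elements. So the right-hand side is at most $\nu/|\Delta|$, a contradiction.
\end{proof}

The next proof adapts the Dedekind--Artin argument for the independence of characters.

\begin{lem}\label{lem:sum}
Let $S\leq\GL(V)$ be finite, irreducible and primitive, over an algebraically closed field. If $g_1,\dots,g_m\in S$ and $1+g_1+\dots+g_m=0$ in $\End(V)$, then $h^*(\la g_j^S\ra)$ is bounded in terms of $m$ for some $j$.
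\end{lem}

\begin{proof}
Call $g\in S$ \emph{large} if it moves at least $9m$ components, or if $\dim[\overline Q,g]\geq9m$ for some Sylow subgroup $Q$ of $\FB(S)$. Let $C$ be the subgroup normalizing every component and centralizing every $\overline Q$. It induces an abelian group of automorphisms on each $Q$, so $h^*(C)\leq4$ by Lemma \ref{lem:four}. If $g$ is not large, then Lemma \ref{lem:rank} gives $h^*(\la g^S\ra)\leq\beta(9m)+4$. So suppose that every $g_j$ is large.

We construct pairwise commuting subgroups $A_1,\dots,A_m$ and elements $e_j$ such that $e_j,e_j^{g_j}\in A_j$ and the normal closure of $h_j=[e_j,g_j]$ in $A_j$ fixes no nonzero vector. Each $A_j$ will be a product of two components or a $3$-generator subgroup of a Sylow subgroup of $\FB(S)$. Assume that $A_1,\dots,A_{j-1}$ have been chosen.

If $g_j$ moves at least $9m$ components, there is a component $L\neq L^{g_j}$ such that neither $L$ nor $L^{g_j}$ has been used. Put $A_j=LL^{g_j}$ and take $e_j\in L\setminus\ZB(L)$. The normal closure of $h_j$ contains $[L,h_j]=L$, as required.

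Otherwise $\dim[\overline Q,g_j]\geq9m$ for some $Q$. Let $W\leq\overline Q$ be generated by the images of the earlier $A_i$ that were chosen in $Q$, so that $\dim W<3m$. The vectors $\bar e$ with $\bar e,\bar e^{\,g_j}\in W^\perp$ form a subspace of codimension less than $6m$. So one of them, $\bar e_j$ say, has $\bar h_j\notin W$. Choose $f\in Q$ with $\bar f\in W^\perp$ and $[h_j,f]\neq1$, and put $A_j=\la e_j,e_j^{g_j},f\ra$. The normal closure of $h_j$ contains the nontrivial scalar $[h_j,f]$. This completes the construction.

Define linear operators on $\End(V)$ by $\partial_j(\theta)=\theta-e_j^{-1}\theta e_j^{g_j}$. They commute, and $\partial_j(g_j)=0$. Applying $\partial_1\cdots\partial_m$ to the given relation, we obtain
\[
(1-h_1)\cdots(1-h_m)=0.
\]
Let $j$ be minimal with $(1-h_1)\cdots(1-h_j)=0$. The subspace $V(1-h_1)\cdots(1-h_{j-1})$ is nonzero and $A_j$-invariant, and $h_j$ acts trivially on it. So does the normal closure of $h_j$ in $A_j$, a contradiction.
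\end{proof}

The last two lemmas will be used in the following form.

\begin{lem}\label{lem:T}
For every $k\geq1$ there is an integer $\gamma=\gamma(k)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Let $S$ be a transitive permutation group on a finite set. There is $T\unlhd S$ such that $T_{[\gamma]}$ is trivial or intransitive, and $T$ contains one of $g_1,\dots,g_r\in S$ whenever $r\leq k$ and every point is fixed by some $g_j$.
\item Let $S$ be a finite irreducible linear group over an algebraically closed field. There is $T\unlhd S$ such that $T_{[\gamma]}$ is trivial or reducible, and $T$ contains one of $g_1,\dots,g_r\in S$ whenever $r\leq k$ and $1+g_1+\dots+g_r=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be the largest of the bounds in Lemmas \ref{lem:fpr} and \ref{lem:sum} for $m\leq k$.

(i) We may assume that $S\neq1$. Let $\overline S$ be the primitive group induced on a system of maximal proper blocks. Take for $T$ the preimage of the largest normal subgroup of $\overline S$ with $h^*\leq\gamma$. Then $T_{[\gamma]}$ fixes every block. Some $g_j$ fixes a proportion at least $1/k$ of the blocks, and so lies in $T$ by Lemma \ref{lem:fpr}.

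(ii) If $S$ is primitive, take the largest normal subgroup with $h^*\leq\gamma$ and use Lemma \ref{lem:sum}. Otherwise the relation forces each summand in a system of imprimitivity to be fixed by some $g_j$. Apply (i) to the action on the summands and take the preimage.
\end{proof}

\section{Words with constants}\label{sec3}

Let $G$ be a finite group and let $P\leq G$ be a subgroup whose index is a $\pi'$-number. Then $|A:P\cap A|$ is a $\pi'$-number for every subnormal subgroup $A$ of $G$. The two cases we need are $P=G$ with $\pi$ the set of all primes, and $P$ a Sylow $p$-subgroup with $\pi=\{p\}$.

For $N\unlhd G$, a \emph{box over $N$} is a left coset of $(P\cap N)^d$ in $G^d$. The values of a word on such a box lie in one coset of $N$. If $M\unlhd G$ and $M\leq N$, then a box over $N$ is a disjoint union of boxes over $M$.

We call $c\in G$ \emph{$s$-active} if $M_{[s]}\leq[M,c]$ for every $M\unlhd G$. A constant $c_j$ in \eqref{eq:word} is \emph{critical} if $0<j<k$ and $y_{j+1}=y_j^{-1}$. A word of positive length is \emph{$s$-admissible} if it is nonsingular or if all its critical constants are $s$-active.

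\begin{thm}\label{th:main}
For all integers $k,s\geq0$ and every $\eps>0$ there is an integer $a=a(k,s,\eps)$ with the following property. Let $G$ and $P$ be as above, let $K\unlhd N\unlhd G$, and let $\cB$ be a box over $N$. If an $s$-admissible word $w$ of length at most $k$ maps at least $\eps|\cB|$ elements of $\cB$ into one coset $Kg$, then $N_{[a]}\leq K$.
\end{thm}

As in the work of Ab\'ert \cite{Ab} and in \cite{FLP}, we perturb one variable inside a chief factor and try to separate the initial segments of $w$. The main point is that the segments can be separated one pair at a time, by passing to smaller normal subgroups. When this is impossible, Lemma \ref{lem:T} separates them all at once. Shortening a nonsingular word by deleting constants that act almost trivially is an idea from \cite{ST}.

\begin{proof}
We use induction on $k$, with $s$ fixed. The case $k=0$ is vacuous, so we may assume that $w$ has length $k\geq1$. Put $\cE=\{b\in\cB:w(b)\in Kg\}$.

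Let $z$ be a variable occurring in $w$, and let $z^{\delta_1},\dots,z^{\delta_m}$ be its occurrences from left to right, where $\delta_j=\pm1$ and $m\leq k$. Let $t_j$ be the initial segment of $w$ ending just after the $j$th occurrence if $\delta_j=1$, and just before it if $\delta_j=-1$. For $b\in G^d$ and $u\in G$, let $b*u$ be obtained by multiplying the $z$-coordinate of $b$ on the right by $u$. Then
\begin{equation}\label{eq:fox}
w(b*u)\,w(b)^{-1}=\prod_{j=1}^m t_j(b)\,u^{\delta_j}\,t_j(b)^{-1}.
\end{equation}
We call the words $t_jt_i^{-1}$ with $i\neq j$ the \emph{ratios}.

In Steps 1--3, $L$ denotes a normal subgroup of $G$ contained in $N$, and $\eta>0$. A subset $\cD\subseteq\cE$ is \emph{$\eta$-dense over $L$} if it contains a proportion at least $\eta$ of some box over $L$. It is then $\eta$-dense over every normal subgroup of $G$ contained in $L$. If it is a union of $r$ subsets, one of them is $\eta/r$-dense over $L$.

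\smallskip
\textbf{Step 1.} \emph{Put $\alpha(\eta)=\max\{s,\,a(k-1,s,\eta)+1\}$. Let $K\cap L\leq J\unlhd L$, let $v$ be a ratio, and let $\cD\subseteq\cE$ be $\eta$-dense over $L$. If $[L,v(b)]\leq J$ for all $b\in\cD$, then $L_{[\alpha(\eta)]}\leq J$.}

We may assume that $\cD$ lies in one box over $L$. Inverting $v$ if necessary, let $v=t_jt_i^{-1}$ with $i<j$. Write $t_j=t_iu$ and $w=t_iuu'$, where $u$ and $u'$ are segments of $w$. Then
\[
v=t_iut_i^{-1},\qquad w=vw',\quad\text{where } w'=t_iu'.
\]
If $u$ has length $0$, then it is a critical constant between $z$ and $z^{-1}$, and these two letters cancel in $w'$. So $w'$ can always be written with length less than $k$. If $u$ has length $k$, then $u=z^{-1}u_0z$; otherwise put $u_0=u$. Thus $v=tu_0t^{-1}$ for some word $t$. Here $u_0$ is a segment of $w$ of length less than $k$, and it is a critical constant if its length is $0$.

Since $w$ is $s$-admissible, one of the following holds: $w'$ is nonsingular, $u_0$ is $s$-admissible, or $u_0$ is an $s$-active constant. Put $Z/J=\ZB(L/J)$ and $a'=a(k-1,s,\eta)$. Note that $L_{[a']}\leq Z$ implies $L_{[a'+1]}\leq J$.

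Suppose that $w'$ is nonsingular. The values of $v$ on $\cD$ centralize $L/J$ and lie in one coset of $L$. So they lie in one coset $Zg_1$, where $g_1$ normalizes $Z$. The values of $w$ on $\cD$ lie in one right coset of $K\cap L\leq Z$. Hence those of $w'=v^{-1}w$ lie in one right coset of $Z$, and $L_{[a']}\leq Z$ by induction.

In the other two cases, put $h=t(b_0)$ for some $b_0\in\cD$. For $b\in\cD$ we have $t(b)\in Lh$, and so $[L,u_0(b)]\leq J^h$. If $u_0$ is an $s$-active constant, then $L_{[s]}\leq J^h$. If $u_0$ is $s$-admissible, then its values on $\cD$ lie in one right coset of $Z^h$, and $L_{[a']}\leq Z^h$ by induction. Since $L_{[s]}$ and $L_{[a']}$ are normal in $G$, Step 1 follows.

\smallskip
With $\gamma=\gamma(k)$ as in Lemma \ref{lem:T}, define
\[
f(0,\eta)=0,\qquad f(r,\eta)=2\alpha(\eta/2k)+\gamma+f(r-1,\eta/2)\quad(1\leq r\leq k).
\]
Steps 2 and 3 are proved by induction on $r\leq k$. In both, the hypotheses cannot hold for $r=0$. For $r\geq1$ we use the notation
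\[
\alpha=\alpha(\eta/2k),\qquad A=L_{[\alpha]},\qquad M=A_{[\alpha+\gamma]},
\]
so that $M_{[f(r-1,\eta/2)]}=L_{[f(r,\eta)]}$.

\smallskip
\textbf{Step 2.} \emph{Let $\Delta$ be an $L$-orbit in a $G$-set, with $K\cap L$ acting trivially on $\Delta$. Let $\cD\subseteq\cE$ be $\eta$-dense over $L$, and let $\mathcal V$ be a set of at most $r$ ratios. Suppose that for every $b\in\cD$, every point of $\Delta$ is fixed by $v(b)$ for some $v\in\mathcal V$. Then $L_{[f(r,\eta)]}$ acts trivially on $\Delta$.}

Let $\cD_2$ be the set of $b\in\cD$ such that every $v(b)$ with $v\in\mathcal V$ stabilizes every $M$-orbit in $\Delta$. Put $\cD_1=\cD\setminus\cD_2$. One of these two sets is $\eta/2$-dense over $L$.

Suppose that $\cD_1$ is. Then it contains a proportion at least $\eta/2$ of some box $\cB'$ over $M$. Choose $b_0\in\cD_1\cap\cB'$, an $M$-orbit $\Delta'\subseteq\Delta$ and $v\in\mathcal V$ with $\Delta'v(b_0)\neq\Delta'$. For every $b\in\cB'$, the $M$-orbit $\Delta'v(b)=\Delta'v(b_0)$ is disjoint from $\Delta'$. So induction applies to $M$, $\Delta'$, $\cD_1\cap\cB'$ and $\mathcal V\setminus\{v\}$. It shows that $L_{[f(r,\eta)]}$ acts trivially on $\Delta'$, and hence on $\Delta$.

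Suppose now that $\cD_2$ is $\eta/2$-dense over $L$. Let $J$ be the kernel of the action of $L$ on the set of $M$-orbits in $\Delta$. Then $[L,v(b)]\leq J$ for $v\in\mathcal V$ and $b\in\cD_2$, so $A\leq J$ by Step 1. Fix an $M$-orbit $\Delta'\subseteq\Delta$. Its setwise stabilizer in $G$ contains $A$ and all these elements $v(b)$. Let $S$ be the group that this stabilizer induces on $\Delta'$. Take $T\unlhd S$ as in Lemma \ref{lem:T}(i), and let $J'$ be its preimage in $A$.

For each $b\in\cD_2$, some $v(b)$ maps into $T$, and then $[A,v(b)]\leq J'$. One $v$ serves for a subset of $\cD_2$ that is $\eta/2k$-dense over $A$. By Step 1, $A_{[\alpha]}\leq J'$, so $M$ maps into $T_{[\gamma]}$. As $M$ is transitive on $\Delta'$, this forces $T_{[\gamma]}=1$. Hence $M$ acts trivially on $\Delta'$, and so on $\Delta$.

\smallskip
\textbf{Step 3.} \emph{Let $\FF$ be the algebraic closure of a finite field and let $V$ be a finite-dimensional $\FF G$-module. Let $X$ be an irreducible $\FF L$-module on which $K\cap L$ acts trivially. Let $\phi_1,\dots,\phi_m:X\to V$ be $L$-homomorphisms, of which at least one and at most $r$ are nonzero. Suppose that $\cD\subseteq\cE$ is $\eta$-dense over $L$ and that}
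\begin{equation}\label{eq:rel}
\sum_{j=1}^m\phi_j(\xi)\,t_j(b)=0\qquad(\xi\in X,\ b\in\cD).
\end{equation}
\emph{Then $L_{[f(r,\eta)]}$ acts trivially on $X$.}

Let $I=\{j:\phi_j\neq0\}$. The maps $\phi_j$ with $j\in I$ are injective, and $|I|\geq2$ by \eqref{eq:rel}. We replace $V$ by its socle as an $L$-module, which is $G$-invariant. By Clifford's theorem, $V$ and $X$ are then semisimple $M$-modules. For an irreducible $M$-submodule $Y$ of $X$ and $j\in I$, the subspace $Y_j(b)=\phi_j(Y)t_j(b)$ is an irreducible $M$-submodule of $V$. Let $\cD_2$ be the set of $b\in\cD$ such that, for every $Y$, the $Y_j(b)$ with $j\in I$ are all equal. Put $\cD_1=\cD\setminus\cD_2$.

Suppose that $\cD_1$ is $\eta/2$-dense over $L$. Then it contains a proportion at least $\eta/2$ of some box $\cB'$ over $M$. Choose $b_0\in\cD_1\cap\cB'$, a submodule $Y$ and $i,j\in I$ with $Y_i(b_0)\neq Y_j(b_0)$. There is $\theta\in\End_M(V)$ that annihilates $Y_j(b_0)$ but not $Y_i(b_0)$. Define $M$-homomorphisms $Y\to V$ by
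\[
\phi'_l(\xi)=\theta\bigl(\phi_l(\xi)t_l(b_0)\bigr)\,t_l(b_0)^{-1}\qquad(1\leq l\leq m).
\]
At least one and at most $r-1$ of them are nonzero. For $b\in\cB'$ we have $t_l(b)\in t_l(b_0)M$, and therefore $\theta(\phi_l(\xi)t_l(b))=\phi'_l(\xi)t_l(b)$. So the $\phi'_l$ satisfy \eqref{eq:rel} for $\xi\in Y$ and $b\in\cD_1\cap\cB'$. By induction, $L_{[f(r,\eta)]}$ acts trivially on $Y$, and hence on $X$.

Suppose now that $\cD_2$ is $\eta/2$-dense over $L$. Fix $i\in I$ and put $v_j=t_jt_i^{-1}$ for $j\in I\setminus\{i\}$. For $b\in\cD_2$ we have $\phi_j(Y)v_j(b)=\phi_i(Y)$ for every $Y$. So we can define $\sigma_j(b)\in\GL(X)$ by
\[
\phi_i(\xi\sigma_j(b))=\phi_j(\xi)v_j(b),
\]
and $\sigma_j(b)$ stabilizes every $Y$. If $\rho$ is the representation of $L$ on $X$, then this definition and \eqref{eq:rel} give
\begin{equation}\label{eq:sigma}
\rho(h)^{\sigma_j(b)}=\rho\bigl(h^{v_j(b)}\bigr)\quad(h\in L),\qquad 1+\sum_{j\in I\setminus\{i\}}\sigma_j(b)=0.
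\end{equation}
Let $J$ be the kernel of the action of $L$ on the set of irreducible $M$-submodules of $X$. By \eqref{eq:sigma}, $[L,v_j(b)]\leq J$ for $b\in\cD_2$, so $A\leq J$ by Step 1.

Fix $Y$, and let $S\leq\GL(Y)$ be generated by the restrictions of $\rho(A)$ and of all $\sigma_j(b)$ with $b\in\cD_2$. This group is finite, because $\GL(Y)$ is locally finite. It is irreducible, because $M\leq A$, and the image of $A$ is normal in it. Take $T\unlhd S$ as in Lemma \ref{lem:T}(ii), and let $J'$ be its preimage in $A$.

By \eqref{eq:sigma}, for each $b\in\cD_2$ some $\sigma_j(b)$ restricts to an element of $T$, and then $[A,v_j(b)]\leq J'$. One $j$ serves for a subset of $\cD_2$ that is $\eta/2k$-dense over $A$. By Step 1, $A_{[\alpha]}\leq J'$, so $M$ maps into $T_{[\gamma]}$. As $M$ is irreducible on $Y$, this forces $T_{[\gamma]}=1$. Hence $M$ acts trivially on $Y$, and so on $X$.

\smallskip
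\textbf{Step 4.} \emph{Put $\cE_i=\{b\in\cB:w(b)\in KN_{[i]}g\}$. If $i\geq f(k,\eps/2)+4$ and $N_{[i]}\not\leq K$, then $|\cE_i\setminus\cE_{i+1}|>\eps|\cB|/4$.}

From now on let $M=N_{[i]}$. Choose a chief factor $M/R$ of $N$ with $K\cap M\leq R$. It is not a $\pi'$-group, and $K$ centralizes it. Also $N_{[i+1]}\leq R$, so $KN_{[i+1]}\cap M\leq R$. Hence, for each box $\cB'\subseteq\cB$ over $M$,
\begin{equation}\label{eq:coset}
w(\cB'\cap\cE_{i+1})\ \text{ lies in one right coset of }R.
\end{equation}
In each of two cases we shall call certain boxes $\cB'\subseteq\cB$ over $M$ \emph{degenerate}, and prove the following.
\begin{enumerate}[(a)]
\item Fewer than $\eps|\cB|/2$ elements of $\cE$ lie in degenerate boxes.
\item At most half of a nondegenerate box lies in $\cE_{i+1}$.
\end{enumerate}
This suffices, because every box over $M$ that meets $\cE$ is contained in $\cE_i$.

\smallskip
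\textbf{Case 1.} Assume that $M/R$ is a $p$-group, so that $p\in\pi$. Let $\FF=\overline{\FF}_p$ and $V=\Hom(M,\FF^+)$, with $G$ acting by $(\xi h)(u)=\xi(huh^{-1})$. Let $X$ be an irreducible $N$-submodule of $\Hom(M/R,\FF^+)\leq V$. The common kernel of the elements of $X$ is $R$. So $K$ acts trivially on $X$, while $N_{[i-4]}$ does not, by Lemma \ref{lem:chief}. Call $\cB'$ degenerate if
\[
\sum_j\delta_j\,\xi t_j(b)=0\quad\text{for all }\xi\in X,
\]
where $b\in\cB'$. This does not depend on $b$, as $M$ acts trivially on $V$. Now (a) follows from Step 3 with $L=N$.

If $\cB'$ is nondegenerate, choose $\xi\in X$ with $\psi=\sum_j\delta_j\,\xi t_j(b)\neq0$. The index of $U=P\cap M$ in $M$ is prime to $p$, so $\psi$ is nontrivial on $U$. By \eqref{eq:fox}, $\xi(w(b*u)w(b)^{-1})=\psi(u)$ for $b\in\cB'$ and $u\in U$. So by \eqref{eq:coset}, at most half of each set $b*U$ lies in $\cE_{i+1}$. These sets partition $\cB'$, which proves (b).

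\smallskip
\textbf{Case 2.} Assume that $M/R$ is nonabelian. The group $G$ acts by conjugation on the set of maximal normal subgroups of $M$, and $M$ acts trivially. Those containing $R$ form an $N$-orbit $\Delta$. Again $K$ acts trivially on $\Delta$, while $N_{[i-4]}$ does not. Call $\cB'$ degenerate if, for $b\in\cB'$, every $\omega\in\Delta$ is fixed by $t_j(b)t_1(b)^{-1}$ for some $j\geq2$. Now (a) follows from Step 2 with $L=N$.

If $\cB'$ is nondegenerate, choose $\omega\in\Delta$ such that the subgroups $\omega_j=\omega^{t_j(b)}$ satisfy $\omega_j\neq\omega_1$ for all $j\geq2$. Since $M/\omega_1$ is nonabelian simple, $M_0=M\cap\omega_2\cap\dots\cap\omega_m$ maps onto it. As $M_0$ is subnormal in $G$ and $M/\omega_1$ is not a $\pi'$-group, $U=P\cap M_0$ is not contained in $\omega_1$. For $b\in\cB'$ and $u\in U$, equation \eqref{eq:fox} gives
\[
w(b*u)w(b)^{-1}\equiv t_1(b)u^{\delta_1}t_1(b)^{-1}\pmod{\omega}.
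\]
So the coset $Rw(b*u)$ determines $u$ modulo $\omega_1$. By \eqref{eq:coset}, at most half of each set $b*U$ lies in $\cE_{i+1}$. This proves (b) and completes Step 4.

\smallskip
The sets $\cE_i\setminus\cE_{i+1}$ are pairwise disjoint, so Step 4 applies to fewer than $4/\eps$ values of $i$. Therefore $N_{[a]}\leq K$ whenever $a\geq f(k,\eps/2)+4+4/\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:fibres}}]
Let $\pi$ be the set of all primes, let $P=G$, and put $C=a(k,0,1/2)+1$ and $h=h^*(G)$. Let the given fibre lie over $g$, and let $\eps_j$ be the proportion of $b\in G^d$ with $w(b)\in G_{[jC]}g$.

Suppose that $(j+1)C\leq h$, and put $N=G_{[jC]}$ and $K=N_{[C]}$. Then $N_{[C-1]}\not\leq K$. By Theorem \ref{th:main}, less than half of each box over $N$ is mapped into $Kg$, so $\eps_{j+1}\leq\eps_j/2$. Hence $\eps\leq2^{-\lfloor h/C\rfloor}$, which gives $h\leq C\log_2(2/\eps)$.
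\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:profinite}}]
Suppose that $G$ is not randomly free. There are only countably many words, so some nontrivial word vanishes on a subset of $G^d$ of positive Haar measure. By Theorem \ref{th:fibres}, there is $h$ such that $h^*(Q)\leq h$ for every finite continuous quotient $Q$ of $G$.

Let $\pi$ be the set of all primes. Between $Q_{[i]}$ and $Q_{[i+1]}$ insert the smallest normal subgroup $R_i$ of $Q_{[i]}$ whose quotient is a direct product of nonabelian simple groups. Then $R_i/Q_{[i+1]}$ is nilpotent. The resulting series of length $2h$ are compatible with the epimorphisms between the groups $Q$. Their inverse limit is the required series.
\end{proof}

\section{Orders of commutators}\label{sec4}

The word $[x,z]^n$ is singular, so to apply Theorem \ref{th:main} we must show that $x$ is active. We do this in the subnormal closure of $x$, a reduction used for Engel-type problems in \cite{KS}. The way commutators are produced below extends the argument on moved components in \cite{TV}.

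\begin{lem}\label{lem:active}
Let $H$ be a finite group with $H=\la x^H\ra$, and let $s\geq0$. Suppose that $\ell(A/K)\leq s$ whenever $K\unlhd A\leq H$ and there is $y\in x^H$ such that every coset of $K$ in $A$ contains a commutator $[y,u]$ with $u\in H$. Then $x$ and $x^{-1}$ are $(s+1)$-active in $H$.
\end{lem}

\begin{proof}
Let $M\unlhd H$ and $K=[M,x]=[M,x^{-1}]$, so that $K\unlhd M$. Let $J/K$ be the largest normal subgroup of $M/K$ with $\ell\leq s$, and put $C=\{h\in H:[M,h]\leq J\}$.

Let $y\in x^H$. If $u\in yKy^{-1}$, then $u^y\in K$, and so $[y,u]=(u^y)^{-1}u\in Ku$. The hypothesis therefore applies to the normal subgroup $A=(yKy^{-1})K$ of $M$, and gives $[M,yxy^{-1}]=yKy^{-1}\leq J$. Thus $C$ contains $yxy^{-1}$ for every $y\in x^H$, and in particular it contains $x$. For $g\in H$ and $y=x^g$ we obtain
\[
[[g,x],x]=x^{-1}(yxy^{-1})^{-1}x^2\in C.
\]

Let $D=[H,x]$. Since $H=\la x^H\ra$, we have $H=\la x\ra D$, and hence $[D,x]=D$. By (D), $D\leq C$, so $C=H$. Therefore $M/J$ is abelian and $\ell(M/K)\leq s+1$.
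\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:law}}]
Let $\pi$ be the set of all primes. By \eqref{eq:closure}, we may assume that $G=\la x^G\ra$. The hypothesis holds for every conjugate of $x$, so each section $A/K$ as in Lemma \ref{lem:active} satisfies the law $w$. By Theorem \ref{th:main}, it has $h^*\leq s$, where $s=a(k,0,1)$. Hence $x^{\pm1}$ are $(s+1)$-active in $G$.

Consider $W=w([x,z_1],\dots,[x,z_d])$. This word has length $2k$ and is a product of $k$ blocks of the form $x^{-1}z_i^{-1}xz_i$ or $z_i^{-1}x^{-1}z_ix$. The critical constant inside a block is $x^{\pm1}$. The constant between two consecutive blocks is critical only if they involve the same variable. In that case the two blocks are equal, because $w$ is reduced, and the constant is again $x^{\pm1}$. So $W$ is $(s+1)$-admissible.

Since $W$ vanishes on $G^d$, Theorem \ref{th:main} with $P=N=G$ and $K=1$ gives $h^*(G)\leq a(2k,s+1,1)$.
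\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:p}}]
Let $\pi=\{p\}$. A Sylow $p$-subgroup meets every subnormal subgroup in a Sylow $p$-subgroup. So by \eqref{eq:closure} we may assume that $G=\la x^G\ra$, and it is enough to bound $\ell(G)$. Let $P$ be a Sylow $p$-subgroup of $G$ normalized by $x$.

In a section $A/K$ as in Lemma \ref{lem:active}, no element has order divisible by $p^{e+1}$. Thus the word $z^{p^e}$ vanishes on its Sylow $p$-subgroups. By Theorem \ref{th:main}, $\ell(A/K)\leq s$, where $s=a(p^e,0,1)$. Hence $x^{\pm1}$ are $(s+1)$-active in $G$, and $[x,z]^{p^e}$ is $(s+1)$-admissible.

For $u\in P$, the commutator $[x,u]$ lies in $P$, so its order divides $p^e$. Applying Theorem \ref{th:main} with $N=G$, $K=1$ and $\cB=P$, we obtain $\ell(G)\leq a(2p^e,s+1,1)$. Finally, each quasinilpotent factor can be refined into a $p$-group, a $p'$-group and a direct product of nonabelian simple groups.
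\end{proof}

We have made no attempt to optimize the bounds. We do not know whether $[x,g]^n=1$ for all $g\in G$ bounds $h^*(\la x^G\ra)$ in terms of the number of prime factors of $n$, counted with multiplicity. Nor do we know whether Theorem \ref{th:p} holds for every element $x$.

\end{document}
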